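\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\eps}{\varepsilon}
\newcommand{\high}{\mathit{high}}
\newcommand{\low}{\mathit{low}}
\newcommand{\tp}{\mathit{top}}
\newcommand{\OPT}{\mathit{OPT}}
\newcommand{\cH}{\mathcal{H}}

\title{Unsplittable Flow on a Path without the Maze:\\
A Short Proof of the PTAS for Large Tasks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the unsplittable flow on a path problem (UFP), tasks with demands and
profits compete for the edge capacities of a path. Anagnostopoulos,
Grandoni, Leonardi, and Wiese proved that UFP has a PTAS if every task
demands at least a fixed fraction $\delta$ of the smallest capacity on its
subpath. From this they derived a $2+\eps$ approximation for arbitrary
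instances.

We give a short, self-contained proof of their theorem. A sampling argument
shows that, after deleting an $\eps$ fraction of the optimal profit,
feasibility can be certified on each edge by one threshold and $O(1)$ tasks.
A single recurrence, which cuts a subpath at its smallest threshold, finds the
best solution that has such certificates.
\end{abstract}

\section{Introduction}

An instance of \emph{unsplittable flow on a path} (UFP) consists of a path,
whose edges we number $1,\dots,m$ from left to right, and a set $T$ of $n$
tasks. Edge $e$ has capacity $u_e>0$. Task $i$ comes with a nonempty interval
$P(i)$ of edges, a demand $d(i)>0$, and a profit $w(i)\ge0$. We say that $i$
\emph{uses} the edges of $P(i)$, and we write $T_e$ for the set of tasks using
$e$. For $S\subseteq T$, the total demand and the total profit of $S$ are
$d(S)$ and $w(S)$. The set $S$ \emph{overloads} $e$ if $d(S\cap T_e)>u_e$, and
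it is \emph{feasible} if it overloads no edge. We seek a feasible set of
maximum profit, and denote one such set by $T^*$. One may think of the edges as
time slots and of the tasks as requests for a resource, such as bandwidth,
whose supply changes over time.

The \emph{bottleneck capacity} of task $i$ is $b(i):=\min_{e\in P(i)}u_e$.
Given $\delta\in(0,1]$, the task is \emph{$\delta$-large} if
$d(i)\ge\delta\, b(i)$, and \emph{$\delta$-small} if not. An instance is
$\delta$-large ($\delta$-small) if all its tasks are. Small tasks yield to LP
rounding, which gives the following known fact~\cite{CMS07,BSW11,AGLW}. It is
needed only for Corollary~\ref{cor:two}, and we prove it in the appendix.

\begin{lem}\label{lem:small}
Every $\eps>0$ admits a $\delta\in(0,1]$ for which $\delta$-small instances
have a polynomial-time $(1+\eps)$-approximation.
\end{lem}

Large tasks are harder. The natural LP has integrality gap
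$\Omega(n)$~\cite{CCGK07}. Moreover, a feasible set can have arbitrarily many
large tasks on one edge, so a dynamic program (DP) cannot list them all.
Anagnostopoulos, Grandoni, Leonardi, and Wiese~\cite{AGLW} overcame these
obstacles and gave a PTAS for $\delta$-large instances, for every constant
$\delta>0$. This paper gives a simpler proof of their theorem.

\subsection{Related Work}

Bansal et al.~\cite{BCES06} gave a quasi-PTAS for UFP with quasi-polynomially
bounded demands and capacities. In polynomial time, the ratio went from
$O(\log n)$~\cite{BFKS09} to $7+\eps$~\cite{BSW11} and then to
$2+\eps$~\cite{AGLW}. It was later improved to $5/3+\eps$~\cite{GMWZ18} and
further, until Grandoni, M\"omke, and Wiese~\cite{GMW22} obtained a PTAS for
all instances. That result implies the theorem proved here, but it has to
handle large and small tasks together and is far more involved. We do not use
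it.

The closest work is~\cite{AGLW}, and we keep its plan: delete a cheap part of
the optimum, and let the freed capacity pay for the tasks that the DP forgets.
The induction on capacities in Lemma~\ref{lem:feasible} and the
$O(1/\delta^2)$ count in the proof of Lemma~\ref{lem:apx} are adapted from
there. Lemma~\ref{lem:low} is essentially an observation of Bonsma, Schulz,
and Wiese~\cite{BSW11}. The idea of giving each edge its own slack, relative to
which only $O(1)$ tasks are large, and of letting the slack profile guide a
recursion, appears in the work of Grandoni, M\"omke, Wiese, and
Zhou~\cite{GMWZ17,GMWZ18}; see also~\cite{BGKMW15}. Our thresholds are slack
values in this sense.

Lemma~\ref{lem:hit} is a weak form of known results on weighted $\eps$-nets
for set systems with few small sets~\cite{Var10,CGKS12}. For this weak form,
the classical method of sampling and then repairing (see,
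e.g.,~\cite{Alon90}) is enough.

\subsection{Our Contribution}

The proof in~\cite{AGLW} draws the tasks as segments below the capacity curve
and adds auxiliary tasks that form the walls of a maze. To show that a cheap
maze exists, it cuts the segments into halves, shifts them, organizes them in a
tree, and rounds a flow LP. To find the maze, it uses a DP with three
branching rules, each with its own compatibility conditions, whose correctness
takes a long case analysis. We replace both parts.

\begin{itemize}
\item \emph{Existence.} It suffices to delete, for each edge, one of the $k$
tasks of $T^*$ on that edge with largest bottleneck capacity. A random sample
achieves this for most of these $k$-sets. The others are cheap to repair,
because $s$ intervals have only $2s$ endpoints.
\item \emph{Computation.} Each edge has a threshold, and tasks whose bottleneck
capacity does not exceed it may be ignored there. If we cut a subpath at its
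smallest threshold, then a task ignored at the cut is ignored on the whole
subpath. The two sides therefore interact through only $O(1)$ tasks.
\end{itemize}

The proof needs no auxiliary tasks, no linear programming, and no
preprocessing to make capacities or endpoints distinct. Randomness occurs only
in the analysis. The price is a slightly larger exponent in the running time:
$O(\eps^{-1}\log\eps^{-1}+\delta^{-2})$, against $O(\eps^{-1}+\delta^{-2})$
in~\cite{AGLW}.

\section{Overview of the Algorithm}\label{sec:overview}

For a set $S\subseteq T$, an edge $e$, and a number $\lambda\ge0$, we divide
the tasks of $S$ on $e$ into
\begin{align*}
\high_e(S,\lambda)&:=\{i\in S\cap T_e : b(i)>\lambda\},\\
\low_e(S,\lambda)&:=\{i\in S\cap T_e : b(i)\le\lambda\}.
\end{align*}
The algorithm keeps track of the high tasks and reserves $2\lambda$ units of
capacity for the low ones. Let $K$ be a positive integer, and call the elements
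of $\Lambda:=\{0\}\cup\{d(i)/2: i\in T\}$ \emph{thresholds}.

\begin{defn}[Certified sets]\label{def:cert}
A threshold $\lambda$ \emph{certifies} $S$ at edge $e$ if
\[
|\high_e(S,\lambda)|\le K
\qquad\text{and}\qquad
d(\high_e(S,\lambda))+2\lambda\le u_e .
\]
The set $S$ is \emph{$K$-certified} if at every edge some threshold certifies
it.
\end{defn}

These conditions depend on $S$ only through $\high_e(S,\lambda)$. Since
$u_e>0$, they imply $\lambda<u_e$. Section~\ref{sec:exist} shows that little
profit is lost by considering only certified sets.

\begin{lem}\label{lem:apx}
Let $\eps,\delta\in(0,1]$ and
$K:=\lceil\frac2\eps\ln\frac4\eps\rceil+\lceil 4/\delta^2\rceil$. Every
$\delta$-large instance has a $K$-certified set $S$ with
$w(S)\ge(1-\eps)\,w(T^*)$.
\end{lem}

The next two lemmas show that the reserve of $2\lambda$ is sufficient.

\begin{lem}\label{lem:low}
If $S$ overloads no edge of capacity at most $\lambda$, then
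$d(\low_e(S,\lambda))\le2\lambda$ for every edge $e$.
\end{lem}
\begin{proof}
A task in $\low_e(S,\lambda)$ uses $e$ and some edge of capacity at most
$\lambda$. Hence it uses the last such edge at or before $e$, or the first such
edge at or after $e$. On each of these at most two edges, the tasks of $S$ have
total demand at most $\lambda$.
\end{proof}

\begin{lem}\label{lem:feasible}
Every $K$-certified set $S$ is feasible.
\end{lem}
\begin{proof}
Otherwise, let $e$ be an overloaded edge of smallest capacity, and let
$\lambda$ certify $S$ at $e$. As $\lambda<u_e$, Lemma~\ref{lem:low} applies.
It gives $d(S\cap T_e)\le d(\high_e(S,\lambda))+2\lambda\le u_e$, a
contradiction.
\end{proof}

Section~\ref{sec:DP} shows how to optimize exactly over certified sets.

\begin{lem}\label{lem:DP}
A $K$-certified set of maximum profit can be computed with
$m^3(n+1)^{O(K)}$ arithmetic operations.
\end{lem}

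\begin{thm}[\cite{AGLW}]\label{thm:ptas}
UFP restricted to $\delta$-large instances has a PTAS, for every fixed
$\delta>0$.
\end{thm}
\begin{proof}
Run the algorithm of Lemma~\ref{lem:DP} with the constant $K$ of
Lemma~\ref{lem:apx}. The output has profit at least $(1-\eps)\,w(T^*)$, and it
is feasible by Lemma~\ref{lem:feasible}.
\end{proof}

\begin{cor}[\cite{AGLW}]\label{cor:two}
For every $\eps>0$, general UFP can be approximated within $2+\eps$ in
polynomial time.
\end{cor}
\begin{proof}
Take $\delta$ from Lemma~\ref{lem:small} with accuracy $\eps/2$. Compute
$(1+\eps/2)$-approximations for the $\delta$-small and for the $\delta$-large
tasks separately, and return the better one. One of the two classes contains at
least half of the profit of $T^*$.
\end{proof}

\section{A Profitable Certified Set}\label{sec:exist}

We now prove Lemma~\ref{lem:apx}. Put
$k:=\lceil\frac2\eps\ln\frac4\eps\rceil$. Order the tasks by non-increasing
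bottleneck capacity, breaking ties in a fixed way. For a set $A$ of tasks and
an edge $e$ with $|A\cap T_e|\ge k$, let $\tp_e(A)$ consist of the first $k$
tasks of $A\cap T_e$. Let
\[
\cH:=\{\tp_e(T^*) : e \text{ is an edge with } |T^*\cap T_e|\ge k\}.
\]
A set that arises from several edges is counted only once in $\cH$.

\begin{lem}\label{lem:hit}
Some $D\subseteq T^*$ with $w(D)\le\eps\, w(T^*)$ intersects every member of
$\cH$.
\end{lem}
\begin{proof}
We first claim that any $A\subseteq T^*$ contains at most $2|A|$ members of
$\cH$. Indeed, if $\tp_e(T^*)\subseteq A$, then $\tp_e(T^*)=\tp_e(A)$, and this
set is determined by $A\cap T_e$. As $e$ moves along the path, $A\cap T_e$
changes only at the endpoints of tasks in $A$, so it takes at most $2|A|$
nonempty values. This proves the claim.

Applying the claim to the sets $A_t:=\{i\in T^*: w(i)>t\}$, we get
\[
\sum_{H\in\cH}\min_{i\in H}w(i)
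=\int_0^\infty|\{H\in\cH: H\subseteq A_t\}|\,dt
\le\int_0^\infty 2|A_t|\,dt
=2\,w(T^*).
\]

Now sample each task of $T^*$ independently with probability $\eps/2$. Let $D$
consist of the sample, together with a least profitable task from each
$H\in\cH$ that the sample misses. Then $D$ intersects every member of $\cH$. A
given $H$ is missed with probability $(1-\eps/2)^k\le\eps/4$, so the expectation
of $w(D)$ is at most
$\frac\eps2\, w(T^*)+\frac\eps4\cdot2\,w(T^*)=\eps\, w(T^*)$.
Some outcome therefore satisfies the bound.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:apx}]
Let $S:=T^*\setminus D$, with $D$ from Lemma~\ref{lem:hit}. Then
$w(S)\ge(1-\eps)\,w(T^*)$. Fix an edge $e$. If $|T^*\cap T_e|<k$, then the
threshold $0$ certifies $S$ at $e$.

Otherwise, choose a task $j\in D\cap\tp_e(T^*)$. We show that
$\lambda:=d(j)/2$ certifies $S$ at $e$. Since $j$ uses $e$ and was deleted,
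\[
d(\high_e(S,\lambda))+2\lambda\le d(S\cap T_e)+d(j)\le d(T^*\cap T_e)\le u_e.
\]
It remains to count the high tasks. Let
$Q:=\high_e(S,\lambda)\setminus\tp_e(T^*)$. The tasks of $Q$ come after $j$ in
our order, so $Q\subseteq\low_e(T^*,b(j))$. Lemma~\ref{lem:low} gives
$d(Q)\le2b(j)\le2d(j)/\delta$. On the other hand, each $i\in Q$ has
$d(i)\ge\delta\, b(i)>\delta\, d(j)/2$. Thus $|Q|\le4/\delta^2$, and
$|\high_e(S,\lambda)|\le k+4/\delta^2\le K$.
\end{proof}

\section{The Dynamic Program}\label{sec:DP}

It remains to prove Lemma~\ref{lem:DP}. Set $T_0:=T_{m+1}:=\emptyset$. For
$0\le\ell<r\le m+1$, let $T(\ell,r)$ be the set of tasks all of whose edges lie
strictly between $\ell$ and $r$.

A \emph{cell} is a tuple $c=(\ell,r,\lambda,L,R)$ with $0\le\ell<r\le m+1$,
$\lambda\in\Lambda$, $L\subseteq T_\ell$, $R\subseteq T_r$, and $|L|,|R|\le K$.
The sets $L$ and $R$ hold the tasks that we remember at the two boundaries. A
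\emph{solution} of $c$ is a set $Z\subseteq T(\ell,r)$ such that, at every edge
$e$ with $\ell<e<r$, some threshold $\lambda_e\ge\lambda$ certifies
$L\cup R\cup Z$. Let $\OPT(c)$ be the maximum profit of a solution, with the
convention $\max\emptyset=-\infty$.

The solutions of $c^*:=(0,m+1,0,\emptyset,\emptyset)$ are exactly the
$K$-certified sets. If $r=\ell+1$, then the only solution of $c$ is the empty
set, and $\OPT(c)=0$.

Suppose that $r>\ell+1$. A \emph{split} of $c$ is a triple $(g,\mu,Y)$
consisting of
\begin{itemize}\itemsep0pt
\item an edge $g$ with $\ell<g<r$,
\item a threshold $\mu\ge\lambda$, and
\item a set $Y\subseteq T(\ell,r)\cap T_g$ with $|Y|\le K$,
\end{itemize}
such that $\mu$ certifies $L\cup R\cup Y$ at $g$. The set
$C:=\high_g(L\cup R\cup Y,\mu)$ then has at most $K$ tasks, so the split
defines two cells
\[
c_1:=(\ell,g,\mu,L,C)\qquad\text{and}\qquad c_2:=(g,r,\mu,C,R).
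\]

\begin{lem}\label{lem:rec}
For every cell $c$ with $r>\ell+1$,
\[
\OPT(c)=\max_{\text{splits }(g,\mu,Y)\text{ of }c}
\bigl\{\OPT(c_1)+w(Y)+\OPT(c_2)\bigr\}.
\]
\end{lem}
\begin{proof}
Consider a split $(g,\mu,Y)$ and any sets $Z_1\subseteq T(\ell,g)$ and
$Z_2\subseteq T(g,r)$. Let $Z$ be the disjoint union $Z_1\cup Y\cup Z_2$. We
claim that for all $\nu\ge\mu$,
\begin{equation}\label{eq:local}
\high_e(L\cup R\cup Z,\nu)=
\begin{cases}
\high_e(L\cup C\cup Z_1,\nu)&\text{if }\ell<e<g,\\
\high_e(L\cup R\cup Y,\nu)&\text{if }e=g,\\
\high_e(C\cup R\cup Z_2,\nu)&\text{if }g<e<r.
\end{cases}
\end{equation}
The middle case holds because no task of $Z_1\cup Z_2$ uses $g$. The other two
cases are symmetric, so let $\ell<e<g$. The inclusion $\supseteq$ follows from
$C\subseteq L\cup R\cup Y$. Conversely, let $i$ belong to the left-hand side
but not to $L\cup Z_1$. As $i$ uses $e$, it is not in $Z_2$. So either $i\in Y$,
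or $i\in R$ and $i$ uses both $e$ and $r$. In both cases $i$ uses $g$. Since
$b(i)>\nu\ge\mu$, we get $i\in C$. This proves~\eqref{eq:local}.

\smallskip\noindent
($\ge$) Given a split, let $Z_1$ and $Z_2$ be solutions of $c_1$ and $c_2$.
Their thresholds are at least $\mu\ge\lambda$. By~\eqref{eq:local}, these
thresholds, together with $\mu$ at $g$, show that $Z_1\cup Y\cup Z_2$ is a
solution of $c$. Its profit is $w(Z_1)+w(Y)+w(Z_2)$.

\smallskip\noindent
($\le$) Let $Z$ be a solution of $c$, with thresholds $\lambda_e$ for
$\ell<e<r$. Choose $g$ so that $\mu:=\lambda_g$ is the smallest of them.
Partition $Z$ into
\[
Z_1:=Z\cap T(\ell,g),\qquad Y:=Z\cap T_g,\qquad Z_2:=Z\cap T(g,r).
\]
The sets $L\cup R\cup Y$ and $L\cup R\cup Z$ have the same tasks on $g$, so
$\mu$ certifies $L\cup R\cup Y$ at $g$. Each $i\in Y$ has $b(i)=u_f$ for some
edge $f$ with $\ell<f<r$, and $u_f>\lambda_f\ge\mu$. Hence
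$Y\subseteq\high_g(L\cup R\cup Y,\mu)$, which gives $|Y|\le K$. Thus
$(g,\mu,Y)$ is a split. All $\lambda_e$ are at least $\mu$, so
by~\eqref{eq:local} the same thresholds show that $Z_1$ and $Z_2$ are solutions
of $c_1$ and $c_2$. Therefore $w(Z)\le\OPT(c_1)+w(Y)+\OPT(c_2)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:DP}]
Evaluate the cells in order of increasing $r-\ell$, using
Lemma~\ref{lem:rec}. For each cell of finite value, store the optimal solution
$Z_1\cup Y\cup Z_2$ obtained from a best split. There are at most
$(m+2)^2(n+1)^{2K+1}$ cells, and each has at most $m(n+1)^{K+1}$ candidate
splits. Return the solution stored for $c^*$, which exists because the empty
set is $K$-certified.
\end{proof}

\appendix
\section{Rounding the $\delta$-Small Tasks}

We prove Lemma~\ref{lem:small} by the standard method of grouping tasks by
demand~\cite{KS04,CMS07}. We use one textbook fact~\cite[Chapter~19]{Sch86}: a
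$0/1$ matrix $M$ in which the ones of each column are consecutive is totally
unimodular. Consequently, for an integral vector $h$, a linear function can be
maximized over the integer points of the polytope $\{z: Mz\le h,\ 0\le z\le1\}$
in polynomial time, and the maximum equals that over the whole polytope.

\begin{proof}[Proof of Lemma~\ref{lem:small}]
Fix a rational $\eps\in(0,1/2)$, and put $\delta:=\eps^2/4$ and $q:=1+\eps$. It
suffices to find a feasible set of profit at least $(1-2\eps)\,w(T^*)$. Let
$x\in[0,1]^T$ maximize $\sum_i w(i)x_i$ subject to
$\sum_{i\in T_e}d(i)x_i\le u_e$ for all $e$, and let $y:=(1-2\eps)x$.

Consider the classes $G_j:=\{i\in T: q^{j-1}<d(i)\le q^j\}$ for
$j\in\mathbb{Z}$. For each nonempty class, the fact above yields a set
$S_j\subseteq G_j$ with
\[
w(S_j)\ge\sum_{i\in G_j}w(i)y_i
\qquad\text{and}\qquad
|S_j\cap T_e|\le\Bigl\lceil\sum_{i\in G_j\cap T_e}y_i\Bigr\rceil
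\quad\text{for all } e.
\]
The union $S$ of these sets has profit at least $(1-2\eps)\,w(T^*)$.

To check feasibility, fix an edge $e$. Every task on $e$ has demand less than
$\delta u_e$, so every class $G_j$ that meets $T_e$ has $q^j<q\,\delta u_e$.
Summing the geometric series, these values $q^j$ add up to at most
$q^2\delta u_e/\eps\le\eps u_e$. Hence
\begin{align*}
d(S\cap T_e)
&\le\sum_{j:\,G_j\cap T_e\ne\emptyset}q^j\Bigl(1+\sum_{i\in G_j\cap T_e}y_i\Bigr)
\le\eps u_e+q\sum_{i\in T_e}d(i)y_i\\
&\le\bigl(\eps+(1+\eps)(1-2\eps)\bigr)u_e\le u_e.\qedhere
\end{align*}
\end{proof}

\end{document}
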